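\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\Cod}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A short proof of the Jimenez--Tojeiro theorem on Moebius deformable hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jimenez and Tojeiro [Rev. Mat. Iberoam. 40 (2024), 463--480] completed the classification of the Moebius deformable hypersurfaces $f\colon M^n\to\R^{n+1}$, $n\geq5$, by showing that the missing ones come from minimal space-like surfaces in de Sitter space. We give a short proof of their theorem that uses neither flat bilinear forms nor Cartan's theory of conformally deformable hypersurfaces. With a small addition, the argument also covers $n=4$.
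\end{abstract}

\section{Introduction}

Let $f\colon M^n\to\R^{n+1}$ be a connected oriented hypersurface with induced metric $g$, unit normal $N$, shape operator $A$ and mean curvature $H$. If $f$ has no umbilical points, then
$$
g^*=\phi^2g,\qquad \phi^2=\frac{n}{n-1}\|A-HI\|^2,
$$
is a Riemannian metric, the \emph{Moebius metric} of $f$. Wang \cite{Wa} proved that $g^*$ and the \emph{Moebius shape operator} $\phi^{-1}(A-HI)$ form a complete set of Moebius invariants when $n\geq3$.

Li, Ma and Wang \cite{LMW} asked when the first of these invariants is not enough. One calls $f$ \emph{Moebius deformable} if some immersion $\tilde f\colon M^n\to\R^{n+1}$ has the same Moebius metric as $f$, while being Moebius congruent to $f$ on no open subset. They showed that, for $n\geq4$, this forces a principal curvature of multiplicity at least $n-2$, and they treated the case of multiplicity $n-1$. They also determined the deformable ones among the \emph{conformally surface-like} hypersurfaces. Up to a Moebius transformation, the latter are the open pieces of cylinders or rotation hypersurfaces over surfaces of $\R^3$, and of cylinders over cones over surfaces of $\Sf^3$. We say that $f$ is \emph{nowhere surface-like} if none of its restrictions to open subsets is of this kind.

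The remaining case was settled for $n\geq5$ by Jimenez and Tojeiro \cite{JT}, who found a large class of examples overlooked in \cite{LMW}. Their result is phrased in the light-cone model. Fix null vectors $v,w$ in Lorentz space $\Les^{n+3}$ with $\<v,w\>=1$, and identify $\R^{n+1}$ with $\{v,w\}^\perp$. Then
$$
\Psi(x)=v+x-\tfrac12\|x\|^2w
$$
maps $\R^{n+1}$ isometrically onto the set of null vectors $u$ with $\<u,w\>=1$. Oriented hyperspheres and hyperplanes correspond to points of de Sitter space $\Sf^{n+2}_{1,1}=\{u\in\Les^{n+3}:\<u,u\>=1\}$. The one tangent to $f$ at $x$ with curvature $\mu$ corresponds to $\Psi_*N(x)+\mu\Psi(f(x))$, and the choice $\mu=H$ gives the \emph{central sphere congruence} $M^n\to\Sf^{n+2}_{1,1}$. This map is \emph{determined by} an immersed surface $s\colon L^2\to\Sf^{n+2}_{1,1}$ if it equals $s\circ p$ for a submersion $p$ of $M^n$ onto $L^2$. As in \cite{JT}, the surface $L^2$ is a space of leaves, and the factorization is understood locally when that space is not a manifold.

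\begin{theorem}[Jimenez--Tojeiro]\label{main}
Let $f\colon M^n\to\R^{n+1}$, $n\geq5$, be a hypersurface.
\begin{itemize}
\item[(a)] Suppose that $f$ is Moebius deformable, is nowhere surface-like and has a principal curvature of constant multiplicity $n-2$. Then its central sphere congruence is determined by a minimal space-like surface $s\colon L^2\to\Sf^{n+2}_{1,1}$.
\item[(b)] Conversely, suppose that the central sphere congruence is determined by such a surface and that $M^n$ is simply connected. Then $f=f_0$ belongs to a family of immersions $f_\theta\colon M^n\to\R^{n+1}$, $\theta\in\R$, with the same Moebius metric. Two members $f_\theta$ and $f_{\theta'}$ are Moebius congruent if $\theta-\theta'\in\pi\mathbb{Z}$, and otherwise they are so on no open subset. In particular, $f$ is Moebius deformable.
\item[(c)] If the hypersurface in (b) is nowhere surface-like, then every immersion $M^n\to\R^{n+1}$ that induces a metric conformal to $g$ is Moebius congruent to some $f_\theta$.
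\end{itemize}
\end{theorem}

The only earlier proof we know of is that of \cite{JT}. It finds a common eigenbundle of $f$ and $\tilde f$ by means of flat bilinear forms, and then shows that the multiple principal curvature equals $H$ through a componentwise study of the two Codazzi equations. For the minimality of $s$, and for the existence and the list of the deformations, it relies on the classification of conformally deformable hypersurfaces of Cartan \cite{Ca}, as developed in Chapter~17 of \cite{DT}.

Here the common eigenbundle is read off from the Weyl tensor. The componentwise study is replaced by one observation on traceless solutions of the Codazzi equation, Proposition~\ref{traceless}, which serves for both (a) and (c). The surface $s$ is minimal because its mean curvature vector is orthogonal to an open piece of the light cone of its normal space, and the $f_\theta$ are obtained by integrating an explicit flat connection. Besides textbook material, we use only Wang's congruence theorem and the criterion of Dajczer, Florit and Tojeiro for being conformally surface-like. Both predate \cite{JT} and are also used there.

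\begin{remarks}\label{rem}
1) The statement in the arXiv version of \cite{JT} does not repeat, in the converse, the assumption that $f$ is nowhere surface-like. The proof there does use it, and (c) is false without it. Indeed, for $\rho(u)=\sqrt{1+u^2}$ and $0<a\leq1$, the analytic immersions
$$
h_a(u,t)=\Big(a\rho\cos\frac ta,\;a\rho\sin\frac ta,\;\int_0^u\sqrt{1-a^2\rho'^2}\Big)
$$
all induce the metric $du^2+\rho^2dt^2$ on $\R^2$, and have principal curvatures $1/a$ and $-a$ along $u=0$. The cylinder over the catenoid $h_1$ is as in (b), by Lemma~\ref{minimal}. The cylinders over the other $h_a$ are isometric to it, but by \eqref{metric2} their Moebius metrics differ from its own on a dense subset.

2) Several of our tools are borrowed. Light-cone representatives and equation \eqref{split} are standard in this subject; see \cite{DT,JT}. The conclusion of Proposition~\ref{weyl} is known from Cartan's theory, and the Gauss equations of $f$ and $\tilde f$ are also compared algebraically in Section~6 of \cite{LMW}. The combination of curvatures in \eqref{four} is the one in Kulkarni's test for conformal flatness \cite{Ku}. Subtracting two shape operators with equal traces is the usual device for Bonnet pairs, as in \cite{LT}, and a linearized form of our identity $(\tr\tilde B)^2=(\tr B)^2$ appears in \cite{JT2}. The construction in (b) is that of the classical associated family of a minimal surface. It and Lemma~\ref{minimal} are conformal counterparts of facts on minimal hypersurfaces of rank two due to Dajczer and Gromoll \cite{DG1,DG2}.
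\end{remarks}

\section{Preliminaries}

We collect here the basic formulas for a conformal immersion and the two results to be quoted. Norms and covariant derivatives on $M^n$ always refer to a fixed metric $g=\<\,,\,\>$.

Let $f\colon(M^n,g)\to\R^{n+1}$ be a conformal immersion, with induced metric $\varphi^2g$, $\varphi>0$. Given $\mu\in C^\infty(M)$, put
\begin{equation}\label{data}
F=\varphi^{-1}\Psi\circ f,\qquad \sigma=\Psi_*N+\mu\,\Psi\circ f,\qquad B=\varphi(A-\mu I).
\end{equation}
Then $F$ is an isometric immersion of $(M^n,g)$ into the light cone. The orthogonal complement of $\R F\oplus F_*TM$ is spanned by $F$ and $\Psi_*N$. Hence every unit vector field orthogonal to $F$ and $F_*TM$ is of the form $\sigma$, for some $\mu$ and one of the two choices of $N$.

Since $\Psi_*N=N-\<f,N\>w$ has differential $-(\Psi\circ f)_*A$, there is a one-form $\omega$ such that
\begin{equation}\label{dsigma}
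\sigma_*X=-F_*BX+\omega(X)F.
\end{equation}
The component tangent to $F$ of the identity $d(d\sigma)=0$ is the \emph{Codazzi equation}
\begin{equation}\label{codazzi}
(\nabla_XB)Y-(\nabla_YB)X=\omega(Y)X-\omega(X)Y.
\end{equation}
The traceless part $B^\circ=\varphi(A-HI)$ of $B$ does not depend on $\mu$. In terms of it, the Moebius metric is
\begin{equation}\label{metric}
g^*=\frac{n}{n-1}\|B^\circ\|^2g,
\end{equation}
and the Moebius shape operator is $\sqrt{(n-1)/n}\,B^\circ/\|B^\circ\|$. Thus Theorem~3.1 of \cite{Wa} takes the following form.

\begin{proposition}[Wang]\label{wang}
Two umbilic-free conformal immersions $f,\tilde f$ of a connected Riemannian manifold $M^n$, $n\geq3$, into $\R^{n+1}$ are Moebius congruent if and only if $\tilde B^\circ=\pm B^\circ$.
\end{proposition}

The \emph{splitting tensor} of a distribution $\Delta$ assigns to $T\in\Gamma(\Delta)$ the endomorphism $C_TX=-(\nabla_XT)_{\Delta^\perp}$ of $\Delta^\perp$. The assumption that $f$ is nowhere surface-like enters only through the following result of \cite{DFT}; see also Corollary~9.33 of \cite{DT}.

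\begin{proposition}[Dajczer--Florit--Tojeiro]\label{dft}
Let $f\colon M^n\to\R^{n+1}$, $n\geq4$, be an isometric immersion having a principal curvature of constant multiplicity $n-2$, with eigenbundle $\Delta$. If $C_T$ is a multiple of the identity for every $T\in\Gamma(\Delta)$, then $f$ is locally conformally surface-like.
\end{proposition}

\section{Proof of Theorem \ref{main}}

We first compare the shape operator of $f$ with those of the other conformal immersions of $M^n$. The theorem is deduced in the second subsection.

\subsection{Shape operators of conformal deformations}

Let $f\colon(M^n,g)\to\R^{n+1}$, $n\geq5$, be an isometric immersion having a principal curvature $\lambda$ of constant multiplicity $n-2$, with eigenbundle $\Delta$. From now on $F$, $\sigma$ and $B=A-\lambda I$ are given by \eqref{data} with $\mu=\lambda$. For a symmetric tensor that vanishes on $\Delta$, we write $\det$ for the determinant of its restriction to the plane $\Delta^\perp$. Thus $\det B\neq0$, and \eqref{metric} becomes
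\begin{equation}\label{metric2}
g^*=\Big((\tr B)^2-\frac{2n}{n-1}\det B\Big)g.
\end{equation}

\begin{proposition}\label{weyl}
For any conformal immersion $\tilde f\colon(M^n,g)\to\R^{n+1}$, the function $\mu$ in \eqref{data} can be chosen so that the resulting tensor $\tilde B$ satisfies $\ker\tilde B=\Delta$ and $\det\tilde B=\det B$.
\end{proposition}

\begin{proof}
Fix $x\in M^n$ and regard the Weyl tensor of $g$ as an endomorphism $W$ of $\Lambda^2T_xM$. Given any conformal immersion of $(M^n,g)$, let $e_1,\dots,e_n$ be an orthonormal basis of eigenvectors of its tensor $\varphi A$, with eigenvalues $k_1,\dots,k_n$. The Gauss equation and the conformal invariance of the Weyl tensor give
$$
W(e_i\wedge e_j)=W_{ij}\,e_i\wedge e_j,\qquad W_{ij}=k_ik_j-a_i-a_j.
$$
Here the $a_i$ come from the Schouten tensor of the induced metric, and $a_i=a_j$ whenever $k_i=k_j$. In particular,
\begin{equation}\label{four}
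W_{12}+W_{ij}-W_{1j}-W_{2i}=(k_1-k_i)(k_2-k_j),\qquad i,j\geq3,\quad i\neq j.
\end{equation}

Apply this first to $f$, with $e_1,e_2\in\Delta^\perp$. We see that $W$ acts as a scalar on each of $\Lambda^2\Delta^\perp$, $\Delta^\perp\wedge\Delta$ and $\Lambda^2\Delta$. Since the Weyl tensor is trace-free, that is, $\sum_{j\neq i}W_{ij}=0$ for each $i$, these scalars are, respectively,
$$
(n-2)(n-3)c,\qquad -(n-3)c,\qquad 2c
$$
for some $c\in\R$. The right-hand side of \eqref{four} is $\det B$, so $c\neq0$. As $n\geq5$, the first eigenvalue is therefore simple.

Now apply it to $\tilde f$. The $\tilde e_i\wedge\tilde e_j$ form a basis of eigenvectors of the same $W$, so one of them, say $\tilde e_1\wedge\tilde e_2$, spans $\Lambda^2\Delta^\perp$. Then $\tilde e_1,\tilde e_2$ span $\Delta^\perp$ and the other $\tilde e_i$ span $\Delta$. Hence the left-hand side of \eqref{four} has the same value as before:
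\begin{equation}\label{products}
(\tilde k_1-\tilde k_i)(\tilde k_2-\tilde k_j)=\det B\neq0,\qquad i,j\geq3,\quad i\neq j.
\end{equation}
Given $i,i'\geq3$, we can choose $j\geq3$ different from both, and \eqref{products} yields $\tilde k_i=\tilde k_{i'}$. So $\tilde A|_\Delta=\mu I$ for a function $\mu$, which is smooth because $\Delta$ is. With this $\mu$, equation \eqref{products} says that $\det\tilde B=\det B\neq0$.
\end{proof}

For an open subset $U\subset M^n$, let $\Cod(U)$ be the set of symmetric endomorphisms $E$ of $TU$ that vanish on $\Delta$ and satisfy \eqref{codazzi} for some one-form $\omega$, which may depend on $E$. It is a real vector space that contains both $B$ and $\tilde B$. For $E\in\Cod(U)$ and $T,T'\in\Gamma(\Delta)$, equation \eqref{codazzi} reads
$$
-E[T,T']=\omega(T')T-\omega(T)T'.
$$
The left-hand side lies in $\Delta^\perp$ and the right-hand side in $\Delta$. Taking $T$ and $T'$ linearly independent, we get
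\begin{equation}\label{omega}
\omega|_\Delta=0.
\end{equation}

Let $J$ be a rotation by $\pi/2$ of $\Delta^\perp$, and use it to identify this plane with $\mathbb{C}$. The traceless symmetric endomorphisms of $\Delta^\perp$ are then the antilinear maps $z\mapsto a\bar z$. Moreover, if $E$ is symmetric, then $EJ$ is symmetric exactly when $\tr E=0$, because $EJ+JE=(\tr E)J$.

\begin{proposition}\label{traceless}
Suppose that $f$ is nowhere surface-like. If some $E\in\Cod(U)$ is traceless and has no zeros, then every element of $\Cod(U)$ is traceless.
\end{proposition}

\begin{proof}
Let $D\in\Cod(U)$, $T\in\Gamma(\Delta)$ and $X,Y\in\Gamma(\Delta^\perp)$. By \eqref{codazzi} and \eqref{omega},
\begin{equation}\label{split}
\<(\nabla_TD)X,Y\>=\<(\nabla_XD)T,Y\>=\<DC_TX,Y\>.
\end{equation}
Also $\<(\nabla_TD)T',T'\>=0$ for $T'\in\Gamma(\Delta)$. Hence $DC_T$ is symmetric and has trace $T(\tr D)$.

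For $D=E$, this shows that both $E$ and $EC_T$ are antilinear on $\Delta^\perp$. Thus $C_T=E^{-1}(EC_T)$ is complex linear, say $C_T=a(T)I+b(T)J$. For arbitrary $D$, the symmetry of $DC_T$ now gives $b(T)\tr D=0$. By Proposition~\ref{dft}, the set of points where $b\neq0$ is dense in $U$, so $\tr D=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We need one more fact about a hypersurface $f$ as in the previous subsection. Note that $\tr B=n(H-\lambda)$.

\begin{lemma}\label{minimal}
If $\tr B=0$, then the central sphere congruence of $f$ is determined by a minimal space-like surface.
\end{lemma}

\begin{proof}
Since $\lambda=H$, the central sphere congruence is $\sigma$. By \eqref{dsigma} and \eqref{omega}, its differential vanishes on $\Delta$, and
\begin{equation}\label{third}
\<\sigma_*X,\sigma_*Y\>=\<BX,BY\>.
\end{equation}
So $\sigma=s\circ p$, where $p$ is the projection onto the space of leaves of $\Delta=\ker\sigma_*$ and $s$ is a space-like surface.

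Fix $y\in L^2$. The normal space $V$ of $s$ in $\Sf^{n+2}_{1,1}$ at $y$ is Lorentzian of dimension $n$. For every $x\in p^{-1}(y)$, the vector $F(x)$ is orthogonal to $\sigma(x)$ and $\sigma_*T_xM$, and hence lies in $V$. Differentiating $\<\sigma_*Y,F\>=0$, we find that the second fundamental form $\alpha$ of $s$ satisfies
$$
\<\alpha(p_*X,p_*Y),F\>=-\<\sigma_*Y,F_*X\>=\<BX,Y\>.
$$
Let $e_1,e_2\in\Delta^\perp(x)$ be orthonormal eigenvectors of $B$, with eigenvalues $\kappa$ and $-\kappa$. By \eqref{third}, the vectors $p_*e_1/\kappa$ and $p_*e_2/\kappa$ are orthonormal. Thus the mean curvature vector $\mathcal{H}$ of $s$ satisfies
$$
2\<\mathcal{H}(y),F(x)\>=\frac1\kappa-\frac1\kappa=0\qquad\mbox{for all }x\in p^{-1}(y).
$$
Now $x\mapsto\R F(x)$ immerses the $(n-2)$-manifold $p^{-1}(y)$ into the $(n-2)$-sphere of null lines of $V$, so its image is open. An open piece of a sphere lies in no hyperplane. Therefore the vectors $F(x)$ span $V$, and $\mathcal{H}(y)=0$.
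\end{proof}

\begin{proof}[Proof of (a)]
Let $\tilde f$ have the Moebius metric of $f$ and be congruent to $f$ on no open subset, and take $\tilde B$ as in Proposition~\ref{weyl}. Formula \eqref{metric2} holds for $\tilde B$ as well, hence $(\tr\tilde B)^2=(\tr B)^2$.

Suppose that $\tr B\neq0$ on a connected open set $U$. Then, for one choice of the sign, $E=\tilde B\pm B\in\Cod(U)$ is traceless. By Proposition~\ref{wang}, the open subset of $U$ where $E\neq0$ is not empty. On it, Proposition~\ref{traceless} gives $\tr B=0$, a contradiction. So $\tr B$ vanishes everywhere, and Lemma~\ref{minimal} applies.
\end{proof}

\begin{proof}[Proof of (b)]
Take $\mu=H$ in \eqref{data}, so that $\tr B=0$ and $\sigma=s\circ p$. Equation \eqref{third} still follows from \eqref{dsigma}. Since $s$ is space-like, it shows that $\Delta=\ker B$ equals $\ker p_*$. We are thus in the setting of the previous subsection, with $\lambda=H$. As $B^2$ is a multiple of the identity on $\Delta^\perp$, it also shows that $p_*\colon\Delta^\perp\to TL$ is conformal.

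Because $M^n$ is simply connected, $J$ can be chosen globally. Extend it by zero on $\Delta$ and put $R_\theta=\cos\theta\,I+\sin\theta\,J$. For $a,b\in\Les^{n+3}$, let $a\wedge b$ be the skew-symmetric map $z\mapsto\<b,z\>a-\<a,z\>b$. Fix $\theta\in\R$ and define a one-form on $M^n$, with values in the Lie algebra of the Lorentz group, by
$$
\Omega(X)=\sigma_*(R_\theta X-X)\wedge\sigma.
$$

We claim that $\Omega$ satisfies the Maurer--Cartan equation. Take local isothermal coordinates $t_1,t_2$ on $L^2$, oriented according to $J$, and write $s_i=\partial_is$. Then $\Omega$ is locally the pull-back of $\Omega_1dt_1+\Omega_2dt_2$, where
$$
\Omega_i=(r_i-s_i)\wedge s,\qquad r_1=\cos\theta\,s_1+\sin\theta\,s_2,\qquad r_2=-\sin\theta\,s_1+\cos\theta\,s_2.
$$
Using that $[a\wedge s,b\wedge s]=-a\wedge b$ for $a,b$ orthogonal to $s$, we obtain
$$
\partial_1\Omega_2-\partial_2\Omega_1+[\Omega_1,\Omega_2]
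=-\sin\theta\,(\partial_1^2s+\partial_2^2s)\wedge s+(s_1\wedge s_2-r_1\wedge r_2).
$$
The first term vanishes because minimality means that $\partial_1^2s+\partial_2^2s$ is a multiple of $s$. The second vanishes because a rotation has determinant one. This proves the claim.

Consequently, there is a map $\Phi$ from $M^n$ into the Lorentz group with $d\Phi=\Phi\Omega$, unique up to a constant left factor. Put $F_\theta=\Phi F$ and $\sigma_\theta=\Phi\sigma$. Since $\Omega(X)F=0$ and $\Omega(X)\sigma=\sigma_*(R_\theta X-X)$, we have $F_{\theta*}=\Phi F_*$ and
\begin{equation}\label{rotated}
\sigma_{\theta*}X=\Phi\sigma_*R_\theta X=-F_{\theta*}BR_\theta X+\omega(R_\theta X)F_\theta.
\end{equation}
In particular, $F_\theta$ is an isometric immersion into the light cone, and $\sigma_\theta$ is a unit vector field orthogonal to $F_\theta$ and $F_{\theta*}TM$. If we normalize $\Phi=I$ at a base point, the maps $\R F_\theta$ form a smooth variation of $f$ by conformal immersions into the sphere of null lines $\R^{n+1}\cup\{\infty\}$.

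By Sard's theorem, each of them omits some null line. After changing the constant factor in $\Phi$ if necessary, we may assume that it omits $\infty=\R w$ and that $\<F_\theta,w\>>0$. Then $F_\theta=\<F_\theta,w\>\,\Psi\circ f_\theta$ for a conformal immersion $f_\theta\colon M^n\to\R^{n+1}$. Comparing \eqref{rotated} with \eqref{dsigma}, we see that the tensor associated with $f_\theta$ and $\sigma_\theta$ is
$$
B_\theta=BR_\theta=\cos\theta\,B+\sin\theta\,BJ.
$$
It is traceless and has the same norm as $B$, so $f_\theta$ has the Moebius metric of $f$ by \eqref{metric}. At any point, $B_\theta=\pm B_{\theta'}$ if and only if $\theta-\theta'\in\pi\mathbb{Z}$. The assertion on congruence thus follows from Proposition~\ref{wang}.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\tilde f$ be a conformal immersion of $(M^n,g)$, and take $\tilde B$ as in Proposition~\ref{weyl}. Proposition~\ref{traceless} with $E=B$ shows that $\tilde B$ is traceless. So $B$ and $\tilde B$ are antilinear maps of $\Delta^\perp$ with the same determinant, and hence $\tilde B=BR_\vartheta$ for a smooth function $\vartheta\colon M^n\to\R/2\pi\mathbb{Z}$. By Proposition~\ref{wang}, it suffices to show that $\vartheta$ is constant.

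Fix $x\in M^n$, and put $\theta=\vartheta(x)$ and $B'=B_{\theta+\pi/2}$. The tensor $\tilde B-B_\theta$ belongs to $\Cod(M)$ by the proof of (b), and its covariant derivative at $x$ is $d\vartheta\otimes B'$. Its Codazzi equation at $x$ is therefore
$$
X(\vartheta)B'Y-Y(\vartheta)B'X=\omega(Y)X-\omega(X)Y,
$$
for some $\omega$ that vanishes on $\Delta$. The left-hand side always lies in $\Delta^\perp$, so taking $0\neq Y\in\Delta$ gives $\omega=0$ at $x$. If $X(\vartheta)\neq0$ for some $X\in T_xM$, then $B'X$ would span the image of $B'$, which has dimension two. Hence $d\vartheta=0$ at $x$.
\end{proof}

\begin{remark}
Theorem~\ref{main} also holds for $n=4$, where $\lambda$ is understood to be a continuous principal curvature of multiplicity two. The assumption $n\geq5$ was used only in Proposition~\ref{weyl}, and that result is needed only when $f$ is nowhere surface-like. We prove it in this case for $n=4$.

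The eigenspace of $W$ for the eigenvalue $2c$ is now $\Lambda^2\Delta^\perp\oplus\Lambda^2\Delta$, and each of its decomposable elements lies in one of the two summands. So we may again assume that $\tilde e_1,\tilde e_2$ span $\Delta^\perp$, and \eqref{products} holds. Subtracting its two instances gives $(\tilde k_1-\tilde k_2)(\tilde k_3-\tilde k_4)=0$. On the open set where $\tilde k_3\neq\tilde k_4$ we can thus choose $\mu$ so that $\tilde B$ vanishes on $\Delta^\perp$, and then $\tilde B$ is invertible on $\Delta$ by \eqref{products}. For $X\in\Delta^\perp$ and $T\in\Delta$, the $\Delta^\perp$-component of \eqref{codazzi} for $\tilde B$ is $-C_{\tilde BT}X=\omega(T)X$. By Proposition~\ref{dft}, that open set is empty. Hence $\tilde k_3=\tilde k_4$ everywhere, and the proof ends as before.
\end{remark}

\end{document}
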